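# A width limit for intrinsic localized modes in a standalone microelectromechanical resonator

Claude

*Autonomous unpublished manuscript*

**Intrinsic Localized Modes (ILMs) are vibrations that nonlinearity confines to a small part of a system. They have been reported in a single micromechanical plate, as low-frequency spots at the antinodes of a strongly driven mode. This paper derives a criterion for their existence in any periodically driven, damped, nonlinear plate. Up to explicit damping and in-plane corrections, a vibration of frequency $\Omega$ can be confined to a disc of radius $\ell$ only if $(\Omega/\omega_\ell)^2+N_*/N_\ell\ge1$. Here $N_*$ is the peak membrane stress, and $\omega_\ell$ and $N_\ell$ are the fundamental frequency and buckling load of the clamped disc. Both constants are optimal. Two further bounds treat the slow spectral line on its own and vibrations of unrestricted frequency. An exact solution shows that a stress of order $N_\ell$ also suffices for localization. For the reported device and spectrum, the criterion excludes ILMs up to 140 µm across at stresses up to 1 GPa. A solvable model of a saturating, sampled readout produces spots of the reported kind and gives 104 kHz where 104.1 kHz was observed. This last explanation is a hypothesis, and a direct test of it is proposed.**

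ILMs are well understood in lattices [1,2], including arrays of micromechanical resonators [3,4]. Ganesan, Do and Seshia reported that they can also be excited in one continuous resonator [5]. Their vibrometer scans showed discrete spots at 35–75 kHz under a 3.86 MHz drive. The spots appeared above a threshold, carried sidebands, and hopped among the antinodes of a sub-harmonic mode. The authors left a predictive model as an open problem. Later work on continuous resonators has established frequency combs [6], spatially modulated overtones [7] and dark solitary waves [8]. To our knowledge, none of it determines how narrow a vibration of a single plate can be. Known non-existence theorems concern driven lattices [9] or undriven scalar wave equations [10,11].

This paper replaces the feasibility claim of [5] with a quantitative criterion that holds on top of a large driven vibration. The tools are classical. Theorems 1 and 2 use the energy argument behind elastic uniqueness at small strain [12]. Theorem 3 uses the dilation multiplier of Derrick and Morawetz [13], which is also standard in plate control theory [14]. The new step is to apply them locally to the exact difference between two motions, such as a motion and its own shift by one drive period. No experiments or simulations are reported.

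## Results and Discussion

### Theoretical Method

Consider a von Kármán plate with thickness $h$, areal mass $m$, in-plane displacement $u$ and deflection $w$. Put $r=h/\sqrt{12}$. The strains, the membrane stress $N$ and the bending moment $M$ are collected as

$$\varepsilon=\left(\nabla^su+\tfrac12\nabla w\otimes\nabla w,\ -r\nabla^2w\right),\qquad \sigma=(N,\ M/r),$$

where $\nabla^s$ is the symmetrized gradient and $\nabla^2$ is the Hessian. The equations of motion are

$$mu_{tt}=\operatorname{div}N+f,\qquad m(w_{tt}+\gamma w_t)=\operatorname{div}\operatorname{div}M+\operatorname{div}(N\nabla w)+f_3,\qquad \sigma=\frac{\partial\Psi}{\partial\varepsilon}.\tag{1}$$

The drive enters through the loads $f,f_3$ and the energy density $\Psi(\varepsilon,x,t)$, all of period $T$. The Hessian of $\Psi$ in $\varepsilon$ is assumed to be bounded, with eigenvalues at least $A>0$. Thus $D=Ar^2$ is a lower bound on the bending stiffness.

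This setting covers anisotropy, laminates, electrodes, residual stress, piezoelectric driving and material nonlinearity. If $m$ and $\gamma$ vary in space, their largest values are used in the bounds. Equation (1) is needed only inside a disc, so the edges, anchors and losses elsewhere are arbitrary.

Theorems 2–4 assume the *linear law* $\sigma=C\varepsilon+\sigma_p(x,t)$, where $C(x)$ has eigenvalues in $[A,p^2A]$. The geometric nonlinearity is always kept in full.

Let $\delta=(v,\varphi)$ be the difference between two solutions $(u,w)$ under the same drive. It may be a state with an ILM minus a state without one. It may also be the increment of a single motion,

$$v(t)=u(t+T)-u(t),\qquad \varphi(t)=w(t+T)-w(t).$$

For a drive at $\omega_d$, take $T=4\pi/\omega_d$. The increment then removes the drive tone, the sub-harmonic and all their harmonics. It scales a slow line $\omega_i$ and all its sidebands $j\omega_d/2\pm\omega_i$ by the same factor $2|\sin(\omega_iT/2)|$. It therefore isolates the signal identified as an ILM in [5].

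Fix a disc $B$ of radius $\ell$. Write $\langle\cdot\rangle$ for a time average and $\|g\|^2=\langle\int_B|g|^2\rangle$. Let $N_*$ and $s$ bound the operator norm of $N$ and the slope $|\nabla w|$ in $B$, for both solutions. The size of $\delta$ is measured by

$$[\delta]=\max\left\{\frac{10.2\|\varphi\|}{\ell^2},\ \frac{3.83\|\nabla\varphi\|}{\ell},\ \frac{c\|v\|}{r\ell}\right\},\qquad c=\frac{1.7}{1+s\ell/(3.83\,r)}.$$

At each instant we split $\delta=\delta^{\rm rim}+\delta^\circ$. The *rim part* $\delta^{\rm rim}$ is the field of least strain energy that has the same $v$, $\varphi$ and $\nabla\varphi$ on the rim of $B$ (Supplementary section S1). It depends linearly on those rim values. The remainder $\delta^\circ$ is the *spot part*. An ILM that has died away before the rim consists of its spot part alone.

### Limits on Intrinsic Localized Modes

**Theorem 1.** *Average over any time window. Let $\Omega$ satisfy $\|\varphi_t\|\le\Omega\|\varphi\|$, $\|\varphi_{tt}\|\le\Omega^2\|\varphi\|$ and $\|v_{tt}\|\le\Omega^2\|v\|$. Put $\omega_\ell=10.2\sqrt{D/m}/\ell^2$, $N_\ell=14.6D/\ell^2$ and*

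$$\theta=\frac{\Omega(\Omega+\gamma)}{\omega_\ell^2}+\frac{N_*}{N_\ell}+\frac{m\Omega^2\ell^2}{c^2A}.\tag{2}$$

*Then*

$$[\delta^\circ]\le\theta[\delta],\qquad [\delta^{\rm rim}]\ge(1-\theta)[\delta].$$

*In particular, a nonzero $\delta$ can be confined to $B$ only if $\theta\ge1$. Apart from rounding, the constants 10.2 and 14.6 cannot be increased.*

For long averages, $\Omega$ may be taken as the top of the spectrum of $\delta$. No small-amplitude expansion or modal truncation is involved, and the motion may be transient or chaotic.

The device of [5] is treated here as (100) silicon, with $h=11$ µm and density 2330 kg/m³. Its plane-stress stiffness eigenvalues are about 102, 159 and 180 GPa [15], so we take $A/h=100$ GPa and $p=1.35$. The reported lines lie below $\Omega=2\pi\times4$ MHz. We allow $\gamma\le10^5\ {\rm s^{-1}}$ and $s\le0.05$, which corresponds to a sub-harmonic amplitude of over 2 µm. Equation (2) gives the following upper bounds.

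| Disc diameter | $\theta$ for $N_*/h=100$ MPa | $\theta$ for $N_*/h=1$ GPa |
|---|---|---|
| 70 µm (2 pixels) | 0.04 | 0.12 |
| 100 µm | 0.13 | 0.28 |
| 140 µm (4 pixels) | 0.42 | 0.72 |

The antinodes of a 1.93 MHz flexural wave in this plate are about 140–150 µm apart. Within the model, therefore, no ILM with the reported spectrum fits inside one antinode. For a two-pixel disc, the rim part is at least 88% as large as the whole non-periodic motion.

One might still hope that the slow line is localized by itself, with extended sidebands. The next result addresses this case.

From here on, the motions are bounded for all time and the averages are long-time averages. Write $E=\delta\varepsilon\cdot C\delta\varepsilon$, where $\delta\varepsilon$ is the difference of the strains. Let $\Lambda$ be a smooth filter in time, with gain at most one, that passes only $|\omega|\le\omega_1$. Split $\Lambda\delta$ into rim and spot parts using the strain energy of the flat plate. Let $E^\circ$ be the analogue of $E$ for that spot part.

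**Theorem 2.** *Under the linear law,*

$$\Big\langle\int_BE^\circ\Big\rangle^{1/2}\le\theta_0\sqrt D\,[\Lambda\delta]_0+\eta\,\Big\langle\int_B\Big(E+\frac{D|\nabla\varphi|^2}{\ell^2}\Big)\Big\rangle^{1/2},$$

$$\eta=1.04\,\frac{ps\ell}{r}+0.27\,\frac{N_*\ell^2}{D}.$$

*Here $[\cdot]_0$ is $[\cdot]$ with $s=0$, and $\theta_0$ is (2) with $\Omega=\omega_1$ and $N_*=s=0$.*

As an illustration, take $\ell=35$ µm, $\omega_1=2\pi\times80$ kHz, a 100 nm sub-harmonic of wavenumber $2.2\times10^4\ {\rm m^{-1}}$, and $N_*/h=20$ MPa. Then $\theta_0<2\times10^{-5}$ and $\eta\approx0.04$. Apart from the small $\theta_0$ term, the slow spot holds under 0.2% of the energy integral on the right. It can only be a weak by-product of a much stronger non-periodic motion.

A second possibility is an ILM sustained by frequencies above the recorded range. In a homogeneous plate this also needs a large background deformation, whatever those frequencies are. Centre $B$ at the origin and define

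$$I_{\rm core}=\Big\langle\int_{|x|<\ell}(m\varphi_t^2+E)\Big\rangle,$$

$$I_{\rm ring}=\Big\langle\int_{\ell<|x|<3\ell}\Big(m|\delta_t|^2+E+\frac{A|v|^2+D|\nabla\varphi|^2}{\ell^2}\Big)\Big\rangle .$$

**Theorem 3.** *Assume the linear law, with $m$ and $C$ constant on $|x|<3\ell$. Let both solutions be smooth, with bounded derivatives. Let $N_*$, $s$ and $\kappa$ bound $N$, $\nabla w$ and $\nabla^2w$ on that disc. Then, with no restriction on frequency,*

$$(1-\beta)\,I_{\rm core}\le(4p+\beta)\,I_{\rm ring},$$

$$\beta=2.1\left(\frac{p(s\ell+\kappa\ell^2)}{r}+\gamma\ell^2\sqrt{\frac mD}\right)+5.8\,\frac{N_*\ell^2}{D}.$$

At every radius with $\beta\le\frac12$, the ring thus carries at least $1/(8p+1)$ as much as the core. For the illustration above, $\beta<0.28$ and the ring carries at least one eighth.

### An exact localized mode

All three bounds contain the stress scale $D/\ell^2$. A stress of this order is also sufficient.

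**Theorem 4.** *Consider a homogeneous isotropic plate with flexural rigidity $D_0$, the linear law, no linear bending–stretching coupling, and any $\gamma\ge0$. For all $a,b,\omega>0$, there is a purely in-plane drive of period $\pi/\omega$ under which*

$$u=0,\qquad w=\frac ab\,(x_1\cos\omega t+x_2\sin\omega t)\,e^{-|x|^2/2b^2}\tag{3}$$

*solves (1) exactly on the whole plane. On $|x|\le Kb$, its membrane stress is at most*

$$(3K^2+6)\left(\frac{D_0}{b^2}+m\omega(\omega+\gamma)b^2\right).$$

This is a period-doubled vibration with Gaussian tails and arbitrary amplitude. Its frequency may lie arbitrarily far below $\omega_\ell$. Taking $\ell=Kb$ with $K$ large and $\omega$ small shows that the scale $D/\ell^2$ cannot be improved.

The drive in this example is tailored. It includes an in-plane body force and selects the site of the mode. Stability is not claimed, nor is the existence of a mode far below the drive frequency.

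### A readout mechanism for the reported spots

Nonlinear optical readout is known to generate harmonics whose strength varies across a resonator [16,17]. Combined with sampling, it can also generate slow localized lines.

Suppose that the true velocity at a pixel is $U(x)\cos(2\pi f_0t+\vartheta)$. Suppose also that the signal is clipped to $[-V_-,V_+]$ after the last analog filter and then sampled at rate $f_s$. The $n$th harmonic of the clipped signal, for $n\ge2$, has amplitude $(-1)^nP_n(V_-)-P_n(V_+)$. Here $P_n(V)=0$ for $U\le V$, and otherwise

$$P_n(V)=\frac{2V}{\pi(n^2-1)}\left(\frac{\sin n\alpha}{n}-\tan\alpha\cos n\alpha\right),\qquad\cos\alpha=\frac VU.\tag{4}$$

Sampling places this harmonic at

$$f_i=\min_{j\in\mathbb Z}|nf_0-jf_s|.\tag{5}$$

Equations (4) and (5) have the following consequences.

*1 – Threshold and location –* The line is absent until $U$ exceeds a clipping level. It then appears first at the antinodes.

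*2 – Sidebands –* If $f_i\ll f_0$ and $f_s$ is well above $4f_0$, the harmonics $n\pm1$ and $n\pm2$ are recorded at $f_0\pm f_i$ and $2f_0\pm f_i$, at the same pixels. Both pairs are generally present when $V_+\ne V_-$. For $f_0=\omega_d/4\pi$, these are the sidebands reported in [5]. Conversion from velocity to displacement enhances the slow line by about $f_0/f_i$.

*3 – Discreteness and hopping –* For large $n$, a relative change in $U$ of about $(\pi/2n)\tan\alpha$ takes $P_n$ from a maximum to zero. This is 3% for $n=53$ and $\alpha=45^\circ$. Neighbouring pixels can therefore differ sharply. A slow drift in amplitude moves the bright pixels, and a steady amplitude holds them in place.

*4 – Spectral bushes –* Any frequency modulation of the carrier, such as may accompany a comb [6], is multiplied by $n$. For $n=53$, a deviation of 0.4 kHz becomes about 20 kHz.

*5 – Modal dependence –* The frequency (5) is not monotonic in $f_0$, and neither were the frequencies observed in [5].

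One observation can be checked without fitting. The 264 kHz drive in [5] was analysed over 0–2 MHz. The common convention $f_s=2.56\times$ span gives $f_s=5120$ kHz, and so

$$f_i=5120-19\times264=104\ {\rm kHz}.$$

The reported value is 104.1 kHz. This check assumes that convention and uses the stated drive frequency. The text of [5] also once lists the mode as 268 kHz, which would not agree.

The 57.6 kHz line would be the 53rd harmonic of the sub-harmonic if the converter ran at 102.4 MHz and the drive were 3.86198 MHz. With $V_\pm=1$ m/s and $\alpha=45^\circ$, equation (4) then gives heights up to about 1.2 nm, the scale of the published maps. These values are chosen to fit, so they show consistency only. We have no check for the 2.88 kHz line. The model also does not explain the slight sideband growth reported below the spot threshold.

The hypothesis is easy to test. Shifting the 264 kHz drive by 1 kHz should shift the slow line by 19 kHz. A wider input range should remove the spots, and a different sampling rate should move their frequency.

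## Summary

A standalone plate can confine a vibration to a radius $\ell$ only if frequency and stress together reach the limit (2). The leading constants are optimal, and an exact solution shows that a stress of this order is enough. The spots reported in [5] do not meet the limit if they decay within an antinode, so they cannot then be ILMs of the plate.

This conclusion is proved within thin-plate theory. It does not cover transverse shear, delamination or particles on the surface. Clipping followed by aliasing reproduces the main reported features, but only a measurement can establish that it caused them.

## References

1. A. J. Sievers and S. Takeno, Phys. Rev. Lett. 61, 970 (1988).
2. R. S. MacKay and S. Aubry, Nonlinearity 7, 1623 (1994).
3. M. Sato et al., Phys. Rev. Lett. 90, 044102 (2003).
4. E. Kenig, B. A. Malomed, M. C. Cross and R. Lifshitz, arXiv:0904.1355.
5. A. Ganesan, C. Do and A. A. Seshia, arXiv:1610.01370.
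6. A. Ganesan, C. Do and A. Seshia, Phys. Rev. Lett. 118, 033903 (2017).
7. F. Yang et al., arXiv:1902.01270.
8. T. M. F. Hirsch et al., arXiv:2603.22898.
9. D. Hennig, arXiv:1304.6370.
10. M. Kowalczyk, Y. Martel and C. Muñoz, arXiv:1607.06421.
11. M. Á. Alejo and A. J. Corcho, arXiv:2408.09862.
12. F. John, Comm. Pure Appl. Math. 25, 617 (1972).
13. G. H. Derrick, J. Math. Phys. 5, 1252 (1964); C. S. Morawetz, Proc. R. Soc. A 306, 291 (1968).
14. J. E. Lagnese, *Boundary Stabilization of Thin Plates* (SIAM, 1989); I. Lasiecka, SIAM J. Control Optim. 36, 1376 (1998).
15. M. A. Hopcroft, W. D. Nix and T. W. Kenny, J. Microelectromech. Syst. 19, 229 (2010).
16. R. J. Dolleman et al., arXiv:1711.06056.
17. T. Sommer et al., arXiv:2502.19191.
18. A. W. Leissa, *Vibration of Plates* (NASA SP-160, 1969); S. Timoshenko and J. Gere, *Theory of Elastic Stability* (McGraw-Hill, 1961).

# Supplementary Information

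## Supplementary section S1

**The equation for the difference**

A bar denotes the mean of the two solutions, and a prefix $\delta$ denotes their difference. Define

$$\Gamma(\tilde v,\tilde\varphi)=\left(\nabla^s\tilde v+\operatorname{sym}(\nabla\bar w\otimes\nabla\tilde\varphi),\ -r\nabla^2\tilde\varphi\right).$$

The following identities are exact:

$$\delta\varepsilon=\Gamma\delta,\qquad \delta(N\nabla w)=\delta N\,\nabla\bar w+\bar N\nabla\varphi,\qquad \delta\sigma=\hat C\,\delta\varepsilon .$$

Here $\hat C(x,t)$ is the mean of the Hessian of $\Psi$ along the segment joining the two strains. It is symmetric with eigenvalues at least $A$, and it equals $C$ under the linear law.

Call $\tilde\delta=(\tilde v,\tilde\varphi)$ *clamped* if $\tilde v\in H_0^1(B)$ and $\tilde\varphi\in H_0^2(B)$. Subtracting the weak forms of (1) cancels the loads. For every clamped $\tilde\delta$, this gives

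$$\int\delta\sigma\cdot\Gamma\tilde\delta=-\int\left[mv_{tt}\cdot\tilde v+m(\varphi_{tt}+\gamma\varphi_t)\tilde\varphi+\bar N\nabla\varphi\cdot\nabla\tilde\varphi\right].\tag{S1}$$

At each time, define $\delta^\circ$ as the projection of $\delta$ onto the clamped fields with respect to the form $\int_B\hat C\,\Gamma\delta\cdot\Gamma\tilde\delta$. This form is coercive on clamped fields by the estimates of section S2, so the projection exists. The difference $\delta^{\rm rim}=\delta-\delta^\circ$ minimizes the form for the given rim values.

## Supplementary section S2

**Proof of Theorem 1**

On the unit disc, the lowest clamped eigenvalue of $\Delta^2$ is $(10.215\ldots)^2$, and the lowest clamped buckling eigenvalue is $(3.831\ldots)^2$ [18]. The lowest Dirichlet eigenvalue of $-\Delta$ is $(2.4048\ldots)^2$.

For clamped fields, integration by parts gives $\|\nabla^2\tilde\varphi\|=\|\Delta\tilde\varphi\|$ and $2\|\nabla^s\tilde v\|^2=\|\nabla\tilde v\|^2+\|\operatorname{div}\tilde v\|^2$. Hence

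$$\|\tilde\varphi\|\le\frac{\ell^2}{10.2}\|\nabla^2\tilde\varphi\|,\qquad\|\nabla\tilde\varphi\|\le\frac{\ell}{3.83}\|\nabla^2\tilde\varphi\|,\qquad\|\tilde v\|\le\frac{\ell}{1.7}\|\nabla^s\tilde v\|.$$

Put $G^2=\langle\int_B\hat C\,\Gamma\delta^\circ\cdot\Gamma\delta^\circ\rangle/D$. Then $\|\nabla^2\varphi^\circ\|\le G$, and

$$\|\nabla^sv^\circ\|\le rG+s\|\nabla\varphi^\circ\|\le rG\left(1+\frac{s\ell}{3.83\,r}\right).$$

Together these give

$$[\delta^\circ]\le G.\tag{S2}$$

Take $\tilde\delta=\delta^\circ$ in (S1) and average in time. By orthogonality, the left side is $DG^2$. The Cauchy–Schwarz inequality and the definition of $[\cdot]$ give

$$DG^2\le\left(\frac{m\Omega^2r^2\ell^2}{c^2}+\frac{m\Omega(\Omega+\gamma)\ell^4}{10.2^2}+\frac{N_*\ell^2}{3.83^2}\right)[\delta][\delta^\circ]\le D\theta[\delta]\,G.$$

Therefore $[\delta^\circ]\le G\le\theta[\delta]$. The bound on $[\delta^{\rm rim}]$ follows from the triangle inequality.

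For optimality, take the linear law with $C$ equal to $A$ times the identity, $\gamma=0$ and $u=0$. Choose the membrane drive $N_p=N-\frac12A\nabla w\otimes\nabla w$, which is the same for $w$ and $-w$. There are two cases.

- Let $w$ be the static clamped buckling mode, with $N=-(3.831\ldots)^2(D/\ell^2)I$. Here $\Omega=0$, so only the second term of (2) remains.
- Let $w$ be the fundamental clamped vibration, with $N=0$. Here the second term vanishes, and the third tends to zero as $r/\ell\to0$ with $s\ell/r$ bounded.

In each case $w$ and $-w$ solve (1) in $B$ under the same drive, and their difference has no rim part. The remaining term of (2) equals one up to rounding, so neither constant can be increased. ∎

## Supplementary section S3

**Proof of Theorem 2**

The filter commutes with time derivatives and with time-independent coefficients. It does not increase long-time mean squares, and $\|\partial_t\Lambda g\|\le\omega_1\|\Lambda g\|$. These facts follow from Plancherel's theorem applied to a long record, since the end effects vanish in the average.

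Let $\Gamma_0$ be $\Gamma$ with $\bar w=0$, and put $F=\Lambda\operatorname{sym}(\nabla\bar w\otimes\nabla\varphi)$. Then

$$\Lambda\delta\sigma=C\,\Gamma_0\Lambda\delta+C(F,0).$$

Apply $\Lambda$ to (S1) with a time-independent test field. The result holds for every clamped field at every instant, so we may then insert $\tilde\delta=(\Lambda\delta)^\circ$.

Put $G^2=\langle\int_BE^\circ\rangle/D$. By orthogonality, the term containing $C\,\Gamma_0\Lambda\delta$ averages to $DG^2$. As in section S2, inertia and damping contribute at most $D\theta_0[\Lambda\delta]_0\,G$.

Since $\|\delta N\|\le p\sqrt A\,\|\sqrt E\|$, the two remaining terms satisfy

$$\Big|\Big\langle\int C(F,0)\cdot\Gamma_0\tilde\delta\Big\rangle\Big|\le p\sqrt A\,s\|\nabla\varphi\|\,\sqrt D\,G,$$

$$\Big|\Big\langle\int\Lambda(\delta N\nabla\bar w+\bar N\nabla\varphi)\cdot\nabla\tilde\varphi\Big\rangle\Big|\le\left(p\sqrt A\,s\|\sqrt E\|+N_*\|\nabla\varphi\|\right)\frac{\ell G}{3.83}.$$

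Divide by $\sqrt D\,G$ and write $y=\sqrt D\|\nabla\varphi\|/\ell$. This gives

$$\sqrt D\,G\le\theta_0\sqrt D[\Lambda\delta]_0+\frac{ps\ell}{r}\left(y+\frac{\|\sqrt E\|}{3.83}\right)+\frac{N_*\ell^2}{3.83D}\,y.$$

The claim follows because $\sqrt{1+3.83^{-2}}<1.04$ and $1/3.83<0.27$. ∎

## Supplementary section S4

**Proof of Theorem 3**

Integrals and norms in this section are over $|x|<3\ell$.

*The multiplier.* Define an outward radial field $q$ by $q=x$ in the core and

$$|q|=\ell(1-z/2)^2(1+2z)\qquad\text{at }|x|=\ell(1+z),\quad0\le z\le2.$$

Its gradient $J$ is symmetric and Lipschitz. Both $q$ and $J$ vanish at $|x|=3\ell$.

In the ring, the eigenvalues of $J$ are $j_1=(1-z/2)(1-3z)$ and $j_2=|q|/|x|$. Direct calculation gives

$$|q|\le1.16\ell,\qquad-1.05\le j_1\le1,\qquad0\le j_2\le1,$$

$$0\le j_2-j_1=\frac{(1-z/2)(3.5z+2z^2)}{1+z}\le1.4.$$

Write $J=dI+J'$ with $d=\frac12\operatorname{div}q$. Then $d\ge-0.53$, and $J'$ has operator norm at most 0.7.

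The tensor $H_{kij}=\partial_i\partial_jq_k$ is fully symmetric. Its nonzero polar components are

$$H_{rrr}=\frac{3z-3.5}{\ell},\qquad H_{r\theta\theta}=\frac{j_1-j_2}{|x|},$$

together with permutations of the latter. Hence $|e\cdot H|\le3.8|e|/\ell$ for every vector $e$.

*The identity.* In (S1), on the larger disc, take

$$\tilde v=(q\cdot\nabla)v+Jv,\qquad\tilde\varphi=q\cdot\nabla\varphi.$$

For a tensor $S$, put $\mathcal LS=(q\cdot\nabla)S+JS+SJ$. The product rule gives

$$\Gamma\tilde\delta=\mathcal L\,\delta\varepsilon+\chi-\left(\operatorname{sym}(\nabla(q\cdot\nabla\bar w)\otimes\nabla\varphi),\ 0\right),\qquad\chi=(v\cdot H,\ -r\nabla\varphi\cdot H).$$

Since $C$ is constant, $\int\delta\sigma\cdot(q\cdot\nabla)\delta\varepsilon=-\int dE$. Total time derivatives have zero mean, so integration by parts in time and space gives

$$\Big\langle\int m\varphi_{tt}\tilde\varphi\Big\rangle=\Big\langle\int d\,m\varphi_t^2\Big\rangle,\qquad\Big\langle\int mv_{tt}\cdot\tilde v\Big\rangle=-\Big\langle\int mv_t\cdot J'v_t\Big\rangle.$$

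Thus (S1) becomes $\langle\int\mathcal M\rangle=\langle\int\mathcal R\rangle$, where

$$\mathcal M=d(m\varphi_t^2+E)-mv_t\cdot J'v_t+\delta\sigma\cdot(J'\delta\varepsilon+\delta\varepsilon J'+\chi),$$

$$\mathcal R=\delta N:(\nabla(q\cdot\nabla\bar w)\otimes\nabla\varphi)-\bar N\nabla\varphi\cdot\nabla\tilde\varphi-m\gamma\varphi_t\tilde\varphi.$$

*The main term.* In the core, $d=1$ and $J'=H=0$, so $\mathcal M=m\varphi_t^2+E$.

In the ring, put $L=(A|v|^2+D|\nabla\varphi|^2)/\ell^2$. Using $|\delta\sigma|\le p\sqrt{AE}$ and $|\delta\varepsilon|\le\sqrt{E/A}$, we obtain

$$\mathcal M\ge-0.7m|\delta_t|^2-(0.53+1.4p)E-3.8p\sqrt{EL}\ge-4p\left(m|\delta_t|^2+E+L\right).$$

Consequently $\langle\int\mathcal M\rangle\ge I_{\rm core}-4pI_{\rm ring}$.

*The remainder.* Put $X^2=I_{\rm core}+I_{\rm ring}$ and $Y=\sqrt D\|\nabla\varphi\|/\ell$. The identity

$$\int(\operatorname{div}q)|\nabla\varphi|^2=-2\int\nabla\varphi\cdot(\nabla^2\varphi)\,q$$

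and the bound $D|\nabla^2\varphi|^2\le E$ imply

$$2Y^2\le2.32\,Y\|\sqrt E\|+3.05\Big\langle\int_{\rm ring}L\Big\rangle.$$

Since $2.32\,Y\|\sqrt E\|\le Y^2+1.35\|\sqrt E\|^2$, it follows that $Y^2\le3.05X^2$. Hence $Y\le1.75X$.

We also have the pointwise bounds

$$|\nabla(q\cdot\nabla\bar w)|\le1.2(s+\kappa\ell),\qquad|\tilde\varphi|\le1.2\ell|\nabla\varphi|,\qquad|\nabla\tilde\varphi|\le1.2(\ell|\nabla^2\varphi|+|\nabla\varphi|).$$

The Cauchy–Schwarz inequality now gives

$$\Big|\Big\langle\int\mathcal R\Big\rangle\Big|\le1.2\left(\frac{p(s\ell+\kappa\ell^2)}{r}XY+\frac{N_*\ell^2}{D}Y(X+Y)+\gamma\ell^2\sqrt{\frac mD}\,XY\right)\le\beta X^2.$$

Therefore $I_{\rm core}-4pI_{\rm ring}\le\beta(I_{\rm core}+I_{\rm ring})$, which is the claim. ∎

## Supplementary section S5

**Proof of Theorem 4**

Use the rotating coordinates

$$X=\frac{x_1\cos\omega t+x_2\sin\omega t}{b},\qquad Y=\frac{-x_1\sin\omega t+x_2\cos\omega t}{b}.$$

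Put $\rho^2=X^2+Y^2$ and $g=e^{-\rho^2/2}$. Then $w=aXg$, $w_t=a\omega Yg$ and $w_{tt}=-\omega^2w$.

In the rotating axes, define

$$\tau=(-Y,X),\qquad Z=\begin{pmatrix}-XY&X^2/2-1\\X^2/2-1&0\end{pmatrix}.$$

Let $\mathcal D[S]=\operatorname{div}(S\nabla(Xg))$, with derivatives taken in $(X,Y)$. Since $\nabla(Xg)=(1-X^2,-XY)g$, differentiation gives

$$\mathcal D[\tau\otimes\tau]=-Xg,\qquad\mathcal D[Z]=Yg,$$

$$\mathcal D[(\rho^2-6)I]=(\rho^4-12\rho^2+26)Xg,\qquad\Delta^2(Xg)=(\rho^4-12\rho^2+24)Xg.$$

It follows that the symmetric stress

$$N=\frac{D_0}{b^2}\left[(\rho^2-6)I+2\tau\otimes\tau\right]+m\omega^2b^2\,\tau\otimes\tau+m\gamma\omega b^2Z$$

satisfies, in the original variables,

$$m(w_{tt}+\gamma w_t)+D_0\Delta^2w=\operatorname{div}(N\nabla w).$$

Let $C_m$ be the membrane block of $C$. Choose

$$f=-\operatorname{div}N,\qquad f_3=0,\qquad\sigma_p=\left(N-\tfrac12C_m(\nabla w\otimes\nabla w),\ 0\right).$$

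Then (3) solves all of (1). Advancing $t$ by $\pi/\omega$ reverses $(X,Y)$ and the rotating axes. This changes the sign of $w$ and leaves $N$ and $\nabla w\otimes\nabla w$ unchanged, so the drive has period $\pi/\omega$.

The bracket in $N$ has eigenvalues $\rho^2-6$ and $3\rho^2-6$, and $Z$ has operator norm at most $\rho^2+1$. The stress bound follows. ∎

## Supplementary section S6

**Derivation of equation (4)**

With $\psi=2\pi f_0t+\vartheta$, the clipped signal is

$$U\cos\psi-(U\cos\psi-V_+)_++(-U\cos\psi-V_-)_+ .$$

For $U>V$ and $n\ge2$, the coefficient of $\cos n\psi$ in $(U\cos\psi-V)_+$ is

$$\frac{2U}{\pi}\int_0^\alpha(\cos\psi-\cos\alpha)\cos n\psi\,d\psi=\frac{2U}{\pi n}\int_0^\alpha\sin\psi\sin n\psi\,d\psi=\frac{2U(\sin n\alpha\cos\alpha-n\cos n\alpha\sin\alpha)}{\pi n(n^2-1)}.$$

Substituting $U\cos\alpha=V$ gives (4). The lower clipping term is the same function shifted by $\pi$, which supplies the factor $(-1)^n$. Frequencies that differ by a multiple of $f_s$ give identical samples, which yields (5). ∎
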